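\documentclass[a4paper,twocolumn,prl]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Life, Death and Exact Power Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A growing network can become scale free through the death of its nodes, provided that few of them are alive. Except in the smallest cases, the exponent has been known only from simulations and from rate equations which neglect fluctuations. We determine it exactly, with proof, for any fixed number of live nodes and a general class of attachment rules. The rate equation result of Lehmann, Jackson and Lautrup is recovered when the number of live nodes tends to infinity. The two standard versions of the Klemm--Egu\'iluz model with $m\ge2$ live nodes have degree exponents $3-1/m$ and $3+1/(m-1)$. With preferential attachment we find an exact threshold, at and beyond which the power law disappears and almost no node is ever cited.
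\end{abstract}

\maketitle

Most scientific papers stop being cited soon after they appear, so new references are shared among a minority of the literature. The usual explanation of broad citation distributions makes no use of this fact. It goes back to Merton's Matthew Effect~\cite{merton}, was turned into a network model by Price~\cite{price}, and became known as \emph{preferential attachment} through the work of Barab\'asi and Albert~\cite{ba}.

Lehmann, Jackson and Lautrup~\cite{ljl,lj} added death to this picture. Guided by the SPIRES database, they let a paper with $k$ citations die at a rate proportional to $1/(k+1)$ and solved the resulting rate equations. With no preferential attachment and a vanishing fraction of live papers, their live and dead distributions fall as $k^{-r}$ and $k^{-r-1}$. Their formula for the mean gives $r=1+1/m$, where $m$ is the number of references per paper. They proposed this as a general route to power laws in networks with few active nodes.

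Rigorous results on degree dependent death were later obtained by Deijfen~\cite{deijfen}, Heydenreich and Lodewijks~\cite{hl}, and Lodewijks~\cite{lodewijks}. These concern trees with a growing live population and rest on an embedding in a branching process, where individuals live independently. When a few live nodes compete for a fixed supply of citations, their fates are correlated, and neither the embedding nor the rate equations apply. Here we obtain the power law with these correlations included, and we find when preferential attachment destroys it.

\section{Live Papers}

The simplest way to make the live fraction vanish is to hold the number of live papers fixed while the network grows. This is the setting of the earlier deactivation model of Klemm and Egu\'iluz~\cite{ke}. Each new node links to all $m$ live nodes, and one node then dies with probability proportional to $1/(k+a)$. Treating the normalization of this probability as a constant, they found $r=1+a/m$. Their simulations gave a somewhat smaller value.

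V\'azquez \emph{et al.}~\cite{vazquez} showed that the discrepancy is real. They solved the cases in which only two nodes compete for survival. For larger $m$ they found numerically that the exponent depends on $m$ and on the order of birth and death. Tian \emph{et al.}~\cite{tian} let each new node choose $m$ out of $N$ live nodes, and concluded from a mean field calculation and simulations that $N$ does not affect the exponent. To our knowledge, the exponent has not been determined in any case with more than two competitors. The model of the next section contains all of these variants.

\section{Modeling Death among Few Papers}

There are $M\ge2$ live papers. A paper with $k$ citations has \emph{weight} $k+a$, where $a>0$; the death law of Ref.~\cite{ljl} has $a=1$. The state $x$ is the list of live weights in decreasing order, $x_1\ge\dots\ge x_M=a$. We call the first paper the \emph{leader}.

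At each update a new paper cites $m$ distinct live papers, $1\le m\le M$. Let $\xi_i$ be $1$ if paper $i$ is cited and $0$ otherwise, and put $y_i=x_i+\xi_i$. One live paper then dies, paper $i$ being chosen with probability
\begin{equation}
\frac{u}{y_i},\qquad u=\Big(\sum_{l=1}^M\frac1{y_l}\Big)^{-1}.
\end{equation}
The new paper takes its place with weight $a$, and sorting gives the next state $x'$. Note that $a/M\le u\le a+1$.

Three rules for choosing the references are of particular interest.
\begin{itemize}
\item[A.] They are chosen uniformly among all $M$ papers.
\item[B.] They are chosen uniformly among the first $N=M-1\ge m$ papers, so that a newcomer faces death once before it can be cited.
\item[P.] They are drawn successively, without repetition, with probabilities proportional to $(k+k_0)^\beta$, where $k_0,\beta>0$. The attachment law of Ref.~\cite{ljl} has $\beta=1$.
\end{itemize}
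We allow any rule which depends only on $x$ and has two properties. First, there is always a positive probability that the papers $1,\dots,m$ are the ones cited. Second, the citation probabilities $q_i(x)=\E\xi_i$ satisfy
\begin{equation}\label{rule}
q_i\le q\ \text{ for all } i,\qquad q_1\ge q-C(x_2/x_1)^\delta
\end{equation}
for some constants $q>0$ and $0<\delta\le1$. Thus $q$ is the citation rate of a paper which is far ahead of the others. Throughout, $C$ and $c$ denote positive constants which do not depend on the state and may change from line to line. Rules A, B and P have $q=m/M$, $m/N$ and $1$, respectively, with $\delta=\min(\beta,1)$ for rule P.

Let $D_k$ be the limiting fraction of all papers which have $k$ citations (all but $M$ papers are dead), and let $T_k=\sum_{l\ge k}D_l$. Let $L_k$ be the long time average of the fraction of live papers with $k$ citations. We write $\simeq$ when the ratio of two quantities tends to one. Our main result is the following.

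\emph{If $Mq<m+a$, these limits exist almost surely and do not depend on the initial state. There is a constant $0<K<\infty$ such that}
\begin{equation}\label{main}
T_k\simeq\frac{K}{k^{r}},\qquad r=\frac{m+a-q}{(M-1)q},
\end{equation}
\emph{and $\sum_{l\ge k}L_l\simeq Kk^{1-r}/[Mq(r-1)]$. For rules A and B we also have}
\begin{equation}\label{local}
L_k\simeq\frac{K}{Mq\,k^{r}},\qquad D_k\simeq\frac{rK}{k^{r+1}}.
\end{equation}
The condition $Mq<m+a$ is the same as $r>1$. For the three rules,
\begin{align}
r_{\rm A}&=1+\frac am\,\frac{M}{M-1},\label{rA}\\
r_{\rm B}&=1+\frac am-\frac1N,\label{rB}\\
r_{\rm P}&=\frac{m+a-1}{M-1}.\label{rP}
\end{align}

A heuristic argument explains the value of $r$. Suppose that one paper has a very large weight. The other $M-1$ papers gain weight $m-q+a$ per update from citations and births. Paper $i$ dies with probability $u/y_i$ and takes the weight $y_i$ with it, so they lose $(M-1)u$ on average, whatever their weights may be. Balance requires that $u$ have mean $qr$, and the large paper therefore dies with probability about $r/k$ per citation received. The rate equations strike the same balance among all $M$ papers, including the one which is supposed to survive.

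This argument assumes that the other papers reach equilibrium and that their rare histories do not dominate the tail. The proof below makes neither assumption.

\section{Solving the Model}

We use test functions whose expected change is almost zero. This is an established way of finding power law tails for Markov chains~\cite{mp,dkw}. The new ingredient is a family of such functions from which the fluctuating normalization $u$ cancels to leading order.

\emph{Preliminaries.} Write $\cL F(x)=\E[F(x')|x]-F(x)$. The victim has mean weight $M\E u$, and sorting does not increase $\ell^1$ distances. Hence
\begin{equation}\label{step}
x_j'\le x_j+1,\qquad \E\sum_j|x_j'-x_j|\le C.
\end{equation}
If $\pi$ is a stationary distribution, with averages denoted by $\av{\cdot}$, then
\begin{equation}\label{stat}
\av{\cL F}=0\quad\text{for bounded or Lipschitz } F.
\end{equation}
The Lipschitz case follows from the bounded one by truncating $F$ and using Eq.~(\ref{step}) for dominated convergence.

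Citing the top $m$ papers and killing the first, $M$ times in succession, leads from any state to the state $x_j=a+(m-j)_+$. Here $z_+=\max(z,0)$. The chain therefore has a single closed class, accessible from everywhere. Repeatedly killing the second paper instead leads to states with $x_2\le a+m$ and arbitrarily large $x_1$. We call the states of the closed class obtained in this way \emph{spikes}. Every stationary distribution gives them positive probability.

We also use Foster's criterion and the associated moment bound~\cite{mt}. Suppose that $U,f\ge0$ and $\cL U\le C-f$. If $f\to\infty$ as $x_1\to\infty$, there is a unique stationary distribution, and time averages of bounded functions of the transitions converge almost surely to their stationary means. Once $\pi$ exists, the inequality gives $\av f\le C$ whether or not $f$ diverges.

\emph{The cancellation.} For $s>1$ and $1\le j<M$, put $n=M-j$ and
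\begin{equation}
V_{j,s}=x_j^{s-1}\Big(x_j-\frac1n\sum_{l>j}x_l\Big).
\end{equation}
Clearly $0\le V_{j,s}\le x_j^s$. We claim that
\begin{align}
\cL V_{j,s}&\le x_j^{s-1}\big[b_{j,s}+O(x_{j+1}/x_j)\big],\label{key}\\
b_{j,s}&=sq_j-\frac{m+a-q_1-\dots-q_j}{M-j},\label{b}
\end{align}
with equality in Eq.~(\ref{key}) when $j=1$.

On the segment from $x$ to $x'$ the gradient of $V_{j,s}$ is $O(x_j^{s-1})$. By Eq.~(\ref{step}), $|\cL V_{j,s}|\le Cx_j^{s-1}$. This proves the claim when $x_j\le2x_{j+1}+2$, since $x_{j+1}/x_j$ is then bounded away from zero.

Suppose now that $x_j>2x_{j+1}+2$. One of the top $j$ papers dies with probability $O(1/x_j)$, and in that case $V_{j,s}(x')\le(x_{j+1}+1)^s$. This contribution belongs to the error term. If a paper $l>j$ dies, the top $j$ papers remain on top. The least of their weights is at most $y_j$, and $V_{j,s}$ increases with its $j$th argument. With $Y=a+\sum_{l>j}y_l$, these deaths contribute to $\E[V_{j,s}(x')|x,\xi]$ at most $y_j^{s-1}$ times
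\begin{align}
\sum_{l>j}\frac{u}{y_l}\Big(y_j-\frac{Y-y_l}{n}\Big)
&\le\Big(1-\frac u{y_j}\Big)\Big(y_j-\frac Yn\Big)+u\nonumber\\
&=y_j-\frac Yn+\frac{uY}{ny_j}.
\end{align}
We have used $y_j\ge Y/n$. For $j=1$ both bounds are equalities. The normalization $u$ survives only in the last term, which is $O(x_{j+1}/x_j)$. Finally, insert $y_j=x_j+\xi_j$ and
\[
Y=\sum_{l>j}x_l+m+a-\xi_1-\dots-\xi_j,
\]
expand $y_j^{s-1}$ to first order in $\xi_j/x_j$, and average over $\xi$. This gives Eq.~(\ref{key}).

\emph{Moments.} Suppose that $b_{j,s}\le-c$ in all states and for all $j\ge i$. For any $\epsilon>0$,
\[
x_j^{s-2}x_{j+1}\le\epsilon x_j^{s-1}+\epsilon^{1-s}x_{j+1}^{s-1},
\]
as one sees by asking whether $x_{j+1}\le\epsilon x_j$. Hence $\cL V_{j,s}\le-cx_j^{s-1}+Cx_{j+1}^{s-1}$. The positive term at each level can be cancelled by a large multiple of the next level, and at the last level it is constant because $x_M=a$. For suitable $c_j>0$, the function $U_{i,s}=1+\sum_{j=i}^{M-1}c_jV_{j,s}$ therefore satisfies
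\begin{equation}\label{lyap}
\cL U_{i,s}\le C-x_i^{s-1},\qquad cx_i^s\le U_{i,s}\le Cx_i^s.
\end{equation}
The lower bound follows from $V_{i,s}\ge x_i^{s-1}(x_i-a)/(M-i)$. For $i=M$, Eq.~(\ref{lyap}) holds trivially with $U_{M,s}=1$.

Assume for the rest of this section that $Mq<m+a$. Equation~(\ref{rule}) gives $b_{j,s}\le q(s-r_j)$, where
\begin{equation}
r_j=1+\frac{m+a-Mq}{(M-j)q}.
\end{equation}
These numbers satisfy $1<r=r_1<r_2<\cdots$, with the convention $r_M=\infty$. Thus Eq.~(\ref{lyap}) holds for $1<s<r_i$. The case $i=1$ shows that $\pi$ exists, and then $\av{x_i^{s-1}}<\infty$ for $1<s<r_i$.

Let $V=V_{1,r}$. By Eq.~(\ref{rule}) and the equality in Eq.~(\ref{key}),
\begin{equation}\label{err}
|\cL V|\le Ce,\qquad e=x_1^{r-1}(x_2/x_1)^\delta.
\end{equation}
Fix $s_2\in(r,r_2)$ and put $\kappa=(r-1)/(s_2-1)<1$. If $x_2\ge x_1^\kappa$, then $e\le x_2^{s_2-1}$. Otherwise $e\le x_1^{r-1-\delta(1-\kappa)}$. For some $s_1\in(1,r)$ we thus have
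\begin{equation}\label{young}
e\le C\big(x_1^{s_1-1}+x_2^{s_2-1}\big).
\end{equation}
It follows that $\av e<\infty$, and we may define
\begin{equation}\label{K}
K=\av{\cL V}.
\end{equation}
The finiteness of $\av{x_2^{s_2-1}}$ also shows that
\begin{equation}\label{second}
\pi(x_2>R^\kappa-1)=o(R^{1-r}),\qquad R\to\infty.
\end{equation}

\emph{The tail of the leader.} Let $\chi$ be a smooth function on $[0,\infty)$ which is constant near zero and vanishes for large arguments. Apply Eq.~(\ref{stat}) to the bounded function $F=\chi(x_1/R)V$, for which
\[
\cL F=\chi(\tfrac{x_1}R)\cL V+\E\big[\big(\chi(\tfrac{x_1'}R)-\chi(\tfrac{x_1}R)\big)V(x')\big].
\]
For large $R$ the last term vanishes unless $x_1\ge cR$. There it equals
\begin{equation}\label{flux}
qR^{-1}\chi'(x_1/R)\,x_1^r+O(e),
\end{equation}
uniformly in $R$. To see this, note that the death of the leader contributes $O(x_2^r/x_1)=O(e)$. If the leader survives and $x_2<x_1$, then $x_1'=x_1+\xi_1$ and $V(x')=x_1^r[1+O(x_2/x_1)]$. The change in $\chi$ is $\xi_1\chi'(x_1/R)/R+O(x_1^{-2})$, and $\chi'(x_1/R)/R=O(1/x_1)$. Equation~(\ref{rule}) then gives Eq.~(\ref{flux}). If $x_2=x_1$, every term is $O(x_1^{r-1})=O(e)$.

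Now let $R\to\infty$ and use dominated convergence. With $\psi(z)=-z^r\chi'(z)$, we find
\[
qR^{r-1}\av{\psi(x_1/R)}\to K\chi(0)=K\int_0^\infty\psi(z)\,\frac{dz}{z^r}.
\]
Here $\psi$ is an arbitrary smooth function with compact support in $(0,\infty)$. Consequently, for every $\lambda>1$,
\begin{equation}\label{leader}
qR^{r-1}\pi(R\le x_1<\lambda R)\to K\int_1^\lambda\frac{dz}{z^r}.
\end{equation}

\emph{The amplitude is positive.} Let $U=U_{1,s_1}+U_{2,s_2}$. By Eqs.~(\ref{lyap}), (\ref{err}) and~(\ref{young}), there is a constant $B_1>0$ such that $\cL(V-B_1U)>0$ whenever $x_1$ is large enough. Put $G=(V-B_1U-B_2)_+$, with $B_2$ so large that $G$ vanishes in all remaining states. Then $\cL G>0$ where $G>0$, and trivially $\cL G\ge0$ where $G=0$. High spikes have $G>0$, since there $V\simeq x_1^r$ and $U=O(x_1^{s_1})$.

For $R-a$ an integer, apply Eq.~(\ref{stat}) to $G\,\mathbf 1_{x_1\le R}$. The region $x_1\le R$ can be left only from $x_1=R$, and $G\le x_1^r$. Therefore
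\[
(R+1)^r\,\pi(x_1=R)\ge\av{\mathbf 1_{x_1\le R}\,\cL G}.
\]
The right side is nondecreasing in $R$ and eventually positive. Comparison with Eq.~(\ref{leader}) gives $K>0$.

\emph{From the leader to all papers.} One paper is added per update. The fraction of papers with more than $k$ citations therefore converges to the rate at which papers receive their $(k+1)$th citation. These rates sum to $m$ and so tend to zero, which means that no mass escapes to infinite $k$. Thus
\begin{equation}\label{T}
T_{k+1}=\sum_i\av{q_i\mathbf 1_{x_i=k+a}},
\end{equation}
while $ML_k=\sum_i\pi(x_i=k+a)$. Sum Eq.~(\ref{T}) over $R\le k+a<\lambda R$. The terms with $i\ge2$ contribute $o(R^{1-r})$ by Eq.~(\ref{second}). Replacing $q_1$ by $q$ costs at most $CR^{1-r}\av{e\,\mathbf 1_{x_1\ge R}}=o(R^{1-r})$. The sum is therefore asymptotic to $KR^{1-r}\int_1^\lambda z^{-r}dz$. Since $T_k$ is monotone, letting $\lambda\to1$ proves Eq.~(\ref{main}).

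The tail of the live distribution follows by summing Eq.~(\ref{leader}) over $R,\lambda R,\lambda^2R,\dots$ and using Eq.~(\ref{second}). For rules A and B, Eq.~(\ref{T}) reads $T_{k+1}=MqL_k$ when $k\ge1$. This proves the first half of Eq.~(\ref{local}).

\emph{The dead distribution.} For the second half, follow one tagged paper born in the stationary state of rule A or B. It reaches $k$ citations with probability $T_k$. Given that it does, let $\nu_k$ be the distribution of the list $y$ of the other weights just after the citation step in which this happens.

Under these rules, the weight of a tagged paper which has been cited affects neither the citations nor the relative death probabilities of the others. The others thus follow the \emph{reduced chain}, in which the tagged weight is infinite, until the tagged paper dies. At each death step this happens with probability $\tilde u/(\tilde u+k+a)$. Here $\tilde u$ is the normalization formed from the other papers alone, and $\tilde u\le a+1$ for $k\ge2$.

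Let $Q$ be the transition matrix of the reduced chain from one citation of the tagged paper to the next. The number of updates in this interval is geometric with mean $1/q$. The expected sum $g(y)$ of $\tilde u$ over the interval is therefore bounded, and
\begin{gather}
kD_k/T_k=\textstyle\sum_y\nu_k(y)g(y)+O(1/k),\label{haz}\\
\|\nu_k-\nu_lQ^{k-l}\|\le C(k-l)/l\quad(2\le l<k).\label{tv}
\end{gather}
The norm is total variation, and the right side of Eq.~(\ref{tv}) bounds the probability of dying between the two citations.

Choose $1<s<\min(r_2,1/\kappa)$. Letting $x_1\to\infty$ in Eq.~(\ref{lyap}) with $i=2$ shows that the reduced chain enters a fixed finite set in mean time $O((\max y)^s)$. From that set, with probability at least $c$, the next $M+1$ updates all cite the top $m$ papers and kill the second. This leads to a fixed list $y^*$ with $Q(y^*,y^*)>0$. Hence $y^*$ is an aperiodic, positive recurrent state of $Q$, reached in mean time $O((\max y)^s)$. Let $\nu$ be the stationary distribution of $Q$.

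Fix $0<\epsilon<1/4$ and sum over $(1-2\epsilon)k\le l\le(1-\epsilon)k$. For large $k$, stationarity and Eq.~(\ref{second}) give
\[
\sum_lT_l\,\nu_l(\max y>k^\kappa)\le M\pi(x_2>k^\kappa-1)=o(k^{1-r}),
\]
whereas $\sum_lT_l\ge c\epsilon k^{1-r}$. We can thus choose $l=l(k)$ in this range with $\nu_l(\max y>k^\kappa)\to0$. Since $\kappa s<1$, the chain started from $\nu_l$ reaches $y^*$ within $\epsilon k/2$ steps with probability tending to one. Hence $\nu_lQ^{k-l}\to\nu$. As $\epsilon$ is arbitrary, Eq.~(\ref{tv}) gives $\nu_k\to\nu$.

By Eq.~(\ref{haz}), $k(1-T_{k+1}/T_k)$ has a limit, and by Eq.~(\ref{main}) this limit can only be $r$. This completes the proof of Eq.~(\ref{local}).

\section{Many Live Papers}

As $M\to\infty$, the exponent $r_{\rm A}$ tends to the rate equation value $\rho=1+a/m$. In fact the whole distribution converges. \emph{For rule A with $m$ and $a$ fixed,}
\begin{equation}\label{mf}
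\lim_{M\to\infty}L_k=\frac{t_k}m,\qquad t_k=\prod_{l=0}^k\frac{l+a}{l+a+\rho}.
\end{equation}
Since $T_{k+1}=mL_k$, it follows that $D_k\to\rho t_k/(k+a)$. For $a=1$ we have $t_k=\rho!\,(k+1)!/(\rho+k+1)!$. Up to normalization, these are the distributions of Ref.~\cite{ljl} for a vanishing live fraction.

To prove Eq.~(\ref{mf}), first apply Eq.~(\ref{stat}) to the total weight. This gives $M\av{\E u}=m+a$, that is, $\av{\E u}=q\rho$. Let $N_k$ be the number of live papers with $k$ citations, put $n_k=N_k+\sqrt M$, and set $N_{-1}=n_{-1}=1/q$. In one update, $I_k$ papers enter class $k$ and $O_k$ leave it. Both numbers are at most $m+1$, and for $M\ge m^2$,
\[
\E I_k=qN_{k-1},\qquad \E O_k\le n_k\Big(q+\frac{\E u}{k+a}\Big).
\]
The inequality $\ln(1+z)\ge z-z^2$, valid for $|z|\le1/2$, gives
\[
\ln(n_k'/n_k)\ge[(1-\epsilon)I_k-(1+\epsilon)O_k]/n_k
\]
for large $M$, with $\epsilon=(m+1)/\sqrt M$. The left side has stationary mean zero. Thus, for fixed $k$,
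\begin{equation}\label{ratio}
\av{N_{k-1}/n_k}\le1+\frac{\rho}{k+a}+o(1).
\end{equation}
By induction on $k$, this shows that $M/n_k$ is bounded in probability. Since $\sqrt M/n_k\le1$, it follows that $\av{\sqrt M/n_k}\to0$. We may therefore replace $N_{k-1}$ by $n_{k-1}$ in Eq.~(\ref{ratio}). Two applications of Jensen's inequality now give
\[
\ln\av{n_k}\ge\av{\ln n_k}\ge\ln\frac Mm-\sum_{l=0}^k\ln\av{n_{l-1}/n_l},
\]
so that $\liminf L_k\ge t_k/m$.

With $t_{-1}=1$ we have $(\rho-1)t_k=(k+a)t_{k-1}-(k+1+a)t_k$. Summing, and using $kt_k\to0$, we obtain $\sum_{k\ge0}t_k=a/(\rho-1)=m$. The lower bounds $t_k/m$ thus add up to one, as do the $L_k$. This forces Eq.~(\ref{mf}).

\section{Death and Preferential Attachment}

We now turn to rule P. For $M<m+a$ the exponent is given by Eq.~(\ref{rP}) and depends on neither $k_0$ nor $\beta$. This condition is sharp. \emph{If $M\ge m+a$, there is no stationary distribution, and the fraction of papers with at least one citation tends to zero almost surely.}

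It is convenient to give each paper an independent exponential clock of rate $(k+k_0)^\beta$ and to cite the first $m$ papers whose clocks ring. Exchanging the underlying unit exponentials of two papers shows that $q_1\ge\dots\ge q_M$. In particular, $q_j\le m/j$.

\emph{There is no stationary distribution.} Let $J$ be the integer part of $mM/(m+a)$, so that $m\le J<M$, and put $\theta=x_{J+1}/x_1$. For $J<j<M$, Eq.~(\ref{b}) gives
\[
b_{j,s}\le\frac{sm}j-\frac a{M-j},
\]
which is negative at $s=1$. Hence Eq.~(\ref{lyap}) holds for $i=J+1$ and $s=1+p$, with some $0<p<\delta$. Let $W=x_1^{-p}U_{J+1,1+p}$. This function is Lipschitz, and $W\ge c\theta^{1+p}x_1$. The factor $x_1^{-p}$ can increase only when the leader dies. That event has probability $O(1/x_1)$ and leaves $W(x')\le Cx_{J+1}$. Therefore
\begin{equation}\label{W}
\cL W\le-\theta^p+C\theta+Cx_1^{-p}.
\end{equation}

Among the top $J$ clocks, that of the leader is one of the first $m$ with probability at least $m/J$. It precedes all the remaining clocks except with probability $O(\theta^\delta)$. Since $Mm/J\ge m+a$, we have $Mq_1\ge m+a-C\theta^\delta$.

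Consider $Z=Mx_1-\sum_ix_i$, which lies between $x_1-a$ and $Mx_1$. Let $\tilde Z$ be its value after an update, with the term $Mx_1'$ computed from the old leader, or from its replacement if it has died. Then $\tilde Z\le Z(x')$, and $\tilde Z\le0$ if the leader dies. Death removes $M\E u$ on average from each of the two terms in $Z$, so
\begin{equation}\label{Z}
\E\tilde Z-Z>Mq_1-m-a\ge-C\theta^\delta.
\end{equation}
The strict inequality comes from the weight $a$ of the leader's replacement.

The function $h(z)=\int_0^{z_+}[1-(1+v)^{-p/2}]\,dv$ is convex, with $0\le h'\le1$. Thus $h(\tilde Z)$ lies above the tangent to $h$ at $Z$. When $\tilde Z\le0$, the excess is at least $Zh'(Z)-h(Z)$, which exceeds $cZ^{1-p/2}$ for large $Z$. The leader dies with probability at least $c/x_1$. For large $x_1$ we conclude that
\begin{equation}\label{h}
\cL h(Z)\ge cx_1^{-p/2}-C\theta^\delta.
\end{equation}

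Now put $G=(h(Z)-B_1W-B_2)_+$, with new constants $B_1,B_2\ge1$. Where $G>0$ we have $\theta^{1+p}\le C/B_1$ and $x_1\ge B_2/M$. Choose $B_1$ so large that $\theta^p$ dominates the terms in $\theta$ and $\theta^\delta$ in Eqs.~(\ref{W}) and~(\ref{h}). Then choose $B_2$ so large that Eq.~(\ref{h}) applies and $cx_1^{-p/2}>B_1Cx_1^{-p}$. It follows that $\cL G>0$ where $G>0$, which includes all high spikes, and that $\cL G\ge0$ elsewhere. Since $G$ is Lipschitz, a stationary distribution would violate Eq.~(\ref{stat}).

\emph{Almost no paper is cited.} Compactify the state space by allowing infinite weights, and let $\mu$ be any limit point of the empirical distribution of the first $t$ states. For $0\le i<m$, let $\mu_i(z)$ be the mass it gives to the state with $i$ infinite weights followed by the finite list $z$.

Suppose that the top $i$ weights exceed $R$ and the others form the list $z$. As $R\to\infty$, the top $i$ papers are all cited and all survive with probability tending to one. The others then move according to the transition matrix $P_i$ of rule P with $M-i$ papers and $m-i$ references. By the strong law for bounded martingale differences, the frequency with which a set of states is visited agrees asymptotically with the average conditional probability of stepping into it. Apply this to the countably many sets specified by $i$, $R$ and a list $z'$, and let $R\to\infty$. Almost surely, every limit point satisfies
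\[
\mu_i(z')\ge\sum_z\mu_i(z)P_i(z,z').
\]
Both sides have the same finite sum over $z'$, so equality holds. But $M-i\ge(m-i)+a$, and we have just shown that such a model has no stationary distribution. Hence $\mu_i=0$ for all $i<m$.

For every $R$, the fraction of updates with $x_m\le R$ therefore tends to zero. In the other updates an uncited paper must beat one of the top $m$ clocks in order to be cited, and this has probability $O(R^{-\beta})$. By the same strong law, the number of first citations in $t$ updates is $o(t)$, as claimed.

The condition $Mq<m+a$ is also necessary for a stationary distribution under rule B. There $q_1=q$, and if the condition fails, the first inequality in Eq.~(\ref{Z}) gives $\cL Z>0$ in every state. Under rule A the condition always holds.

\section{Death in Simulated Networks}

We have made no simulations of our own, but the formulas can be compared with published ones, which take $a=m$. The original model of Klemm and Egu\'iluz is rule B with $N=m$. The variant in which death precedes activation is rule A with $M=m$. These are models B and A of Ref.~\cite{vazquez}. For $m\ge2$ their degree exponents $\gamma=r+1$ are
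\begin{equation}
\gamma_{\rm B}=3-\frac1m,\qquad\gamma_{\rm A}=3+\frac1{m-1}.
\end{equation}

For $m=10$, Klemm and Egu\'iluz measured a cumulative exponent of $1.9$ where their theory predicted $2$~\cite{ke}. The exact value is $19/10$. The value $\gamma_{\rm A}=4$ for $m=2$ agrees with the solution of V\'azquez \emph{et al.}, and their other soluble case, model B with $m=1$, lies exactly at our threshold. Their numerical finding that the two variants fall on opposite sides of $\gamma=3$ now holds for every $m\ge2$. The variance of the degree is always finite in model A and always infinite in model B.

The model of Tian \emph{et al.} is rule B with general $N$, for which $r=2-1/N$. Contrary to the conclusion of Ref.~\cite{tian}, the exponent depends on the number of live nodes and not on $m$. Their simulations used $N$ between $20$ and $100$, where $r$ runs from $1.95$ to $1.99$. They reported $1.96\pm0.02$, so the dependence would have been hard to see.

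\section{Discussion and Conclusions}

We have proved that death produces a power law for any fixed number of live papers when references are chosen uniformly among them, and we have found its exponent. The distribution of Ref.~\cite{ljl} is the limit of a large live population. The correction to its exponent is of order $1/M$ and does not diminish as the network grows. It arises because a paper which survives for a long time leaves one place fewer for its competitors.

A small live fraction is not by itself enough to produce a power law. For the death law $1/(k+1)$, the threshold $M\ge m+1$ is met as soon as authors have any choice of what to cite. Preferential attachment with any finite $k_0$ then leaves almost every paper uncited, whereas $k_0=\infty$ gives the power law of Eq.~(\ref{rA}). At fixed $M$, the limits of weak preference and of a large network do not commute. This does not conflict with the fit to SPIRES in Ref.~\cite{ljl}, where about a quarter of the papers are alive.

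Our results assume a fixed number of live papers, and the closed form for $r$ relies on a death probability exactly proportional to $1/(k+a)$. The amplitude $K$ is given by the convergent average in Eq.~(\ref{K}), which we have not evaluated in general. It remains to be understood how fast the live population must grow with the network if a power law is to survive a given strength of preferential attachment.

\begin{thebibliography}{99}
\bibitem{merton} R.~K. Merton, Science \textbf{159}, 56 (1968).
\bibitem{price} D.~de Solla Price, J. Am. Soc. Inf. Sci. \textbf{27}, 292 (1976).
\bibitem{ba} A.-L. Barab\'asi and R.~Albert, Science \textbf{286}, 509 (1999).
\bibitem{ljl} S.~Lehmann, A.~D. Jackson, and B.~Lautrup, Europhys. Lett. \textbf{69}, 298 (2005).
\bibitem{lj} S.~Lehmann and A.~D. Jackson, \emph{Live and dead nodes}, arXiv:physics/0505049.
\bibitem{deijfen} M.~Deijfen, J. Appl. Probab. \textbf{47}, 1150 (2010); arXiv:1509.07033.
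\bibitem{hl} M.~Heydenreich and B.~Lodewijks, \emph{Preferential attachment trees with vertex death: lack of persistence of the maximum degree}, preprint (2025).
\bibitem{lodewijks} B.~Lodewijks, \emph{Preferential attachment trees with vertex death: persistence of the maximum degree}, arXiv:2505.06187.
\bibitem{ke} K.~Klemm and V.~M. Egu\'iluz, Phys. Rev. E \textbf{65}, 036123 (2002); arXiv:cond-mat/0107606.
\bibitem{vazquez} A.~V\'azquez, M.~Bogu\~n\'a, Y.~Moreno, R.~Pastor-Satorras, and A.~Vespignani, Phys. Rev. E \textbf{67}, 046111 (2003).
\bibitem{tian} L.~Tian, C.-P. Zhu, D.-N. Shi, Z.-M. Gu, and T.~Zhou, \emph{Universal scaling behavior of clustering coefficient induced by deactivation mechanism}, arXiv:cond-mat/0609264.
\bibitem{mp} M.~V. Menshikov and S.~Yu. Popov, Markov Process. Related Fields \textbf{1}, 57 (1995).
\bibitem{dkw} D.~Denisov, D.~Korshunov, and V.~Wachtel, Stochastic Process. Appl. \textbf{123}, 3027 (2013).
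\bibitem{mt} S.~P. Meyn and R.~L. Tweedie, \emph{Markov Chains and Stochastic Stability} (Springer, London, 1993), Chaps.~11, 14 and 17.
\end{thebibliography}

\end{document}
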